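# Localised brane intersections as $E_{11}$ group elements

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that West's group element for the half BPS branes extends to localised intersections, if the harmonic function is replaced by the Hessian of a single potential. We prove, without using supersymmetry, that the extended element solves the non-linear field equations if and only if the potential can be chosen to obey one equation of Monge-Ampère type. For one type of brane we recover West's formula and for two we recover Lunin's solutions. For three we find a new family of $\frac18$ BPS solutions of the eleven dimensional and IIB supergravities. They have the brane content of the $(0,4)$ brane boxes and depend on eight coordinates.

## 1. Introduction

It has been conjectured that the eleven dimensional, IIA and IIB supergravities extend to non-linear realisations of $E_{11}$ [1,2]. A solution of such a theory is specified by a group element. West found [3] that the usual half BPS branes are all given by

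$$g=\exp(-\tfrac12\ln N\,\beta\cdot H)\exp((1-N)E_\beta), \tag{1.1}$$

where $\beta$ is a root and $N$ is harmonic. He also obtained some intersections by multiplying such elements, and asked for the group elements of more general solutions with less supersymmetry.

Equation (1.1) was later extended to the algebras ${\cal G}^{+++}$ [4]. Group elements are now known for orthogonal intersections [5], for bound states [6,7] and for an infinite $E_9$ multiplet of branes [8]. These solutions depend only on the directions transverse to all the branes. Each brane is therefore smeared along the others, and the equations to be solved are linear.

Localised branes bend one another and obey non-linear equations. These have been found case by case from supersymmetry, for branes on holomorphic curves [9,10] and, by Lunin, for brane webs and branes ending on branes [11]. His equation for the M2-M5 system is now called the maze equation [12]. Recent work has added momentum to it and studied its near brane limits [13]. The brane boxes of Hanany and Okazaki [14] contain three independent types of brane. The solutions that we know of for this system [15] have some or all of the five-branes smeared.

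In this paper we give the group element for localised intersections. We divide the coordinates into $u^i$ ($i=1,\ldots,r$), $x^\alpha$ ($\alpha=1,\ldots,a$) and $y^\mu$ ($\mu=1,\ldots,b$), with $r\ge0$ and $a,b\ge1$. One brane lies along the $u$ directions. For each $i$ another lies along the $x$ directions and all the $u$ directions except $u^i$. Given a function $W(u,x,y)$, whose subscripts denote derivatives, we define

$$h_{ij}=W_{ij},\qquad B^i_\alpha=h^{ij}W_{j\alpha},\qquad X=\Delta_xW-h^{ij}W_{i\alpha}W_{j\alpha}, \tag{1.2}$$

and we assume that $h$ and $X$ are positive. The group element is

$$g=e^{-E}\,\exp(B^i_\alpha L^\alpha_i)\,\exp\!\big(-\tfrac12(\ln h)_{ij}H^{ij}-\tfrac12\ln X\,H_0\big)\,e^{E}. \tag{1.3}$$

Here $E$ is the sum of the $r+1$ brane generators, and the other generators are defined in section three. We will show that (1.3) solves the field equations if and only if, locally and after a change of $W$ that does not affect $g$,

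$$\Delta_yW+X\det h=0. \tag{1.4}$$

For $r=0$ this is West's result. For $r=1$ the fields are those of [11,12], and our ansatz is a matrix version of theirs. The new results are the group element (1.3), the proof for all $r,a,b$, and the supergravity solutions with $r=2$ and $a=b=3$.

In section two we define the theories and their algebras, and in section three we read off the fields from (1.3). Section four contains the proof. In sections five and six we give the new solutions of the eleven dimensional and IIB theories and exhibit their Killing spinors. Section seven is a discussion.

## 2. The theories and their non-linear realisations

We reduce on time and on the other directions on which nothing depends, and keep only the fields that the branes excite. This leaves a Euclidean theory in $m=r+a+b$ dimensions. Its fields are

- a metric $\hat g$;
- a positive matrix of scalars $h_{ij}$ and a positive scalar $X$;
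- an $r$-form $A$, $(b-1)$-forms $C_i$ and $(a-1)$-forms $C'^i$.

We write $F=dA$, $G_i=dC_i$, $G'^i=dC'^i$ and

$$Y=X\det h,\qquad e^{-2\Phi}=X^{\frac{1-a}2}Y^{\frac{1-b}2}.$$

The Lagrangian is

$$\begin{aligned}{\cal L}=e^{-2\Phi}\Big[&R+4(\partial\Phi)^2-\tfrac14{\rm tr}(h^{-1}\partial h)^2+\tfrac{a-2}4(\partial\ln X)^2+\tfrac{b-2}4(\partial\ln Y)^2\\&+\tfrac12XY\,F\cdot F-\tfrac12Y^{b-2}h^{ij}G_i\cdot G_j-\tfrac12X^{a-2}h_{ij}G'^i\cdot G'^j\Big]{\rm vol}-A\wedge G'^i\wedge G_i,\end{aligned}\tag{2.1}$$

where the dot product of $p$-forms includes the factor $1/p!$. The kinetic term of $A$ has the unusual sign because $A$ descends from a potential with a time index. We relate (2.1) to eleven dimensional supergravity in section five.

Take a constant matrix $\Lambda$ with $\det\Lambda>0$, a constant $\lambda>0$, and $\lambda'=\lambda\det\Lambda$. The transformation

$$h\to\Lambda^{-T}h\Lambda^{-1},\quad X\to\lambda^{-2}X,\quad A\to\lambda\lambda'A,\quad C\to\lambda'^{\,b-2}\Lambda^{-T}C,\quad C'\to\lambda^{a-2}\Lambda C' \tag{2.2}$$

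multiplies ${\cal L}$ by $\lambda^{a-1}\lambda'^{\,b-1}$. We can use it to set $h=1$ and $X=Y=1$ at any chosen point.

As for the five-brane in [3], we use electric potentials in place of the $C_i$. We define $\tilde G^i$ by

$$\tilde G^i\wedge\phi=e^{-2\Phi}Y^{b-2}h^{ij}(G_j\cdot\phi)\,{\rm vol}\quad\hbox{for all $b$-forms }\phi. \tag{2.3}$$

The equation of $C_i$ is solved by $\tilde G^i=d\tilde C^i-A\wedge G'^i$, and $dG_i=0$ becomes a field equation.

These field strengths are Cartan forms, as in [1,16]. We introduce generators $R(\phi)$, $R'_i(\psi)$ and $\tilde R_i(\chi)$, linear in constant forms of degrees $r$, $a-1$ and $r+a-1$. Their only non-zero commutator is

$$[R(\phi),R'_i(\psi)]=(-1)^r\tilde R_i(\phi\wedge\psi). \tag{2.4}$$

The generators $K^A{}_B$ of $GL(m)$ act by replacing $dx^B$ with $dx^A$. We parameterise the group element as

$$g=\exp(R'_i(C'^i))\,\exp(R(A)+\tilde R_i(\tilde C^i))\,g_h, \tag{2.5}$$

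where $g_h$ contains the vielbein and the scalars. The antisymmetric parts of $g^{-1}dg$ along the form generators are then $G'^i$, $F$ and $\tilde G^i$.

The factor $g_h$ dresses each generator according to its kinetic term:

$$\begin{aligned}g_hR(\phi)g_h^{-1}&=(XY)^{-\frac12}R(\phi_e),\\ g_hR'_i(\psi)g_h^{-1}&=X^{1-\frac a2}(h^{-\frac12})_{ij}R'_j(\psi_e),\\ g_h\tilde R_i(\chi)g_h^{-1}&=X^{\frac{1-a}2}Y^{-\frac12}(h^{-\frac12})_{ij}\tilde R_j(\chi_e).\end{aligned}\tag{2.6}$$

The subscript $e$ means that each coordinate differential is replaced by the corresponding vielbein one form.

## 3. The group element

Let $\iota_A$ denote contraction. The brane generators are

$$E_0=R(du^{1\ldots r}),\qquad E_i=\tilde R_i(\iota_idu^{1\ldots r}\wedge dx^{1\ldots a})\ \ (\hbox{no sum}),\qquad E=E_0+\sum_iE_i .$$

Consider the element $g_h$ with scalars $h,X$ and vielbein $(h^{1/2}du,\,X^{1/2}dx,\,Y^{1/2}dy)$. Its logarithm is linear in $\ln h$ and $\ln X$, and we write it as $-\frac12(\ln h)_{ij}H^{ij}-\frac12\ln XH_0$. This defines $H^{ij}$ and $H_0$. By (2.6), $H_0$ and the diagonal generators $H^{ii}$ act on $E_0$ and the $E_i$ as the elements $\beta\cdot H$ of $r+1$ mutually orthogonal roots.

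Finally we set

$$L^\alpha_i=K^\alpha{}_i+R'_i(\iota_\alpha dx^{1\ldots a}). \tag{3.1}$$

All the terms in the $L^\alpha_i$ commute. The first term tilts the branes, and the second switches on a form field of the same magnitude as the tilt.

We introduce the frame

$$\theta^i=du^i+B^i_\alpha dx^\alpha,\qquad\theta^\alpha=dx^\alpha,\qquad\theta^\mu=dy^\mu, \tag{3.2}$$

and denote the wedge products of its three parts by ${\rm vol}_u$, ${\rm vol}_x$ and ${\rm vol}_y$. The orientation is ${\rm vol}_\theta={\rm vol}_u\wedge{\rm vol}_x\wedge{\rm vol}_y$.

The factor $e^{-E}$ in (1.3) is a rigid transformation and drops out of the Cartan forms. Moving $e^E$ to the left of $g_h$ with the help of (2.6) brings the rest into the form (2.5), with

$$\hat g=X\theta^\alpha\theta^\alpha+h_{ij}\theta^i\theta^j+Y\theta^\mu\theta^\mu, \tag{3.3}$$

$$A={\cal A}\equiv X^{-1}{\rm vol}_u,\qquad\tilde C^i=\omega^i\equiv h^{ij}\iota_j{\rm vol}_u\wedge{\rm vol}_x,\qquad C'^i=B^i_\alpha\,\iota_\alpha{\rm vol}_x . \tag{3.4}$$

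We will find that when (1.4) holds the potential dual to $\tilde C^i$ is

$$C_i=W_{i\mu}\,\iota_\mu{\rm vol}_y. \tag{3.5}$$

If $r=0$, equation (1.4) makes $W$ harmonic, and hence also $N=X$. Equation (1.3) becomes $e^{-E}N^{-H_0/2}e^E=N^{-H_0/2}e^{(1-N)E}$, which is (1.1).

More generally, take $W=\frac12\sum_iN_i(y)(u^i)^2+\frac1{2a}N_0(y)|x|^2+k(y)$. Equation (1.4) makes the $N$'s harmonic and determines $\Delta_yk$. Equation (1.3) is then the product of $r+1$ elements of the form (1.1), as considered in [3,5].

## 4. The equations of motion

The strategy is that of Bogomolny. We write the Lagrangian, up to an exact form, as a sum of products of two factors that both vanish on the solution. The equation of $A$ is treated separately. Sections 4.1 to 4.4 assume (1.4), and section 4.5 proves the converse.

### 4.1 The field strengths

The vector fields dual to (3.2) are $\partial_i$, $D_\alpha=\partial_\alpha-B^i_\alpha\partial_i$ and $\partial_\mu$. We denote them collectively by $D_A$.

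The operator $D_\alpha$ is the derivative at fixed $p_i=W_i$ and $y$, so the $D_\alpha$ commute. The Legendre transform $\tilde W=W-p_iu^i$ obeys $D_\alpha D_\alpha\tilde W=X$ and $\partial\tilde W/\partial p_i=-u^i$. Using also $B^i_\alpha=-D_\alpha u^i$ and differentiating (1.2), we find

$$\partial_jB^i_\alpha=h^{ik}D_\alpha h_{jk},\qquad D_\alpha B^i_\alpha=h^{ij}\partial_jX,\qquad D_\alpha W_{i\mu}=h_{ij}\partial_\mu B^j_\alpha\equiv T_{i\alpha\mu}. \tag{4.1}$$

For arbitrary fields and an arbitrary frame we define $d\theta^A=\frac12\Omega^A{}_{BC}\theta^B\theta^C$ and

$$\xi_A=D_A\ln X,\qquad\eta_A=D_A\ln Y,\qquad s_{Aij}=D_Ah_{ij}.$$

We expand the field strengths as

$$\begin{aligned}G_i&=f_i{\rm vol}_y+(f_{ij\mu}\theta^j+f_{i\alpha\mu}\theta^\alpha)\wedge\iota_\mu{\rm vol}_y+\ldots,\\ G'^i&=f'_i{\rm vol}_x+(f'_{ij\alpha}\theta^j+f'_{i\mu\alpha}\theta^\mu)\wedge\iota_\alpha{\rm vol}_x+\ldots.\end{aligned}$$

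We work at a point where $h=1$ and $X=Y=1$. On the solution $s_{kij}$ is totally symmetric, and (4.1) gives

$$\Omega^i{}_{j\alpha}=f'_{ij\alpha}=s_{\alpha ij},\quad f_{ij\mu}=s_{\mu ij},\quad\Omega^i{}_{\mu\alpha}=f_{i\alpha\mu}=f'_{i\mu\alpha}=T_{i\alpha\mu},\quad f'_i=\xi_i,\quad f_i=-\eta_i. \tag{4.2}$$

All other independent components of $\Omega$, $G$ and $G'$ vanish. Only the last relation in (4.2) uses (1.4).

### 4.2 The Lagrangian as a quadratic form

Any metric can be written locally as (3.3) for some frame $\theta$. We may therefore take the independent fields to be $\theta$, $h$, $X$, $C$, $C'$ and $A-{\cal A}$, with ${\cal A}$ and $\omega^i$ defined off shell by (3.4). The measure is $e^{-2\Phi}{\rm vol}=Y{\rm vol}_\theta$.

Until section 4.4 we set $A={\cal A}$. We add to ${\cal L}$ the exact form

$$d\omega^i\wedge G_i-(-1)^{ab}d\omega'_i\wedge G'^i,\qquad\omega'_i=\det h\;\iota_i{\rm vol}_u\wedge{\rm vol}_y. \tag{4.3}$$

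The forms ${\cal A}$, $\omega$ and $\omega'$ play the role of the generalised calibrations of [17]. The terms (4.3) scale like ${\cal L}$ under (2.2), provided that $\theta^i$, $\theta^\alpha$ and $\theta^\mu$ are rescaled by $\Lambda$, $\lambda$ and $\lambda'$.

Let $P_{C,AB}=\frac12D_C\hat g_{AB}$, $\tau_A=P_{B,AB}$ and $\Omega_A=\Omega^B{}_{AB}$. The Levi-Civita connection in this frame is

$$\Gamma_{ABC}=P_{B,CA}+P_{C,AB}-P_{A,BC}+\tfrac12(\Omega_{BCA}-\Omega_{ABC}-\Omega_{CAB}).$$

With our measure, $D_AV^A$ integrates by parts to $-(\eta+\Omega)_AV^A$. Removing the derivatives of $\Gamma$ in this way turns $R+4(\partial\Phi)^2$ into

$$\begin{aligned}&-\tfrac14\Omega_{ABC}\Omega_{ABC}-\tfrac12\Omega_{ABC}\Omega_{BAC}+2\Omega_{ABC}P_{C,AB}\\&-P_{A,BC}P_{A,BC}+2P_{A,BC}P_{B,AC}+(\eta+\Omega)_A(\eta+\Omega-2\tau)_A.\end{aligned}\tag{4.4}$$

The Lagrangian is now $Y{\cal Q}\,{\rm vol}_\theta$, where ${\cal Q}$ is a quadratic form with constant coefficients in the orthonormal components of $\Omega,\xi,s,G$ and $G'$.

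To write it out we define the traces

$$\kappa_A=\Omega^i{}_{Ai},\quad n_A=\Omega^\alpha{}_{A\alpha},\quad\ell_A=\Omega^\mu{}_{A\mu},\quad\sigma_A=s_{Aii}=\eta_A-\xi_A,\quad\rho_i=s_{jij}.$$

Then $\Omega_A=\kappa_A+n_A+\ell_A$ and $2\tau_A=(\rho_i,\xi_\alpha,\eta_\mu)$. We split ${\cal Q}={\cal Q}_0+{\cal Q}_F+{\cal Q}_G$. Gravity and the scalars give

$$\begin{aligned}{\cal Q}_0={}&-\tfrac14\Omega_{ABC}\Omega_{ABC}-\tfrac12\Omega_{ABC}\Omega_{BAC}-\Omega^i{}_{Aj}s_{Aij}-n_A\xi_A-\ell_A\eta_A\\&-\tfrac12(\xi_A\xi_A+\eta_A\eta_A+s_{Aij}s_{Aij})+\tfrac12(\xi_\alpha\xi_\alpha+\eta_\mu\eta_\mu+s_{ijk}s_{jik})\\&+(\eta+\Omega)_A(\eta+\Omega-2\tau)_A .\end{aligned}\tag{4.5}$$

The kinetic term of $A$ gives

$${\cal Q}_F=\tfrac12(\kappa_\alpha-\xi_\alpha)^2+\tfrac12(\kappa_\mu-\xi_\mu)^2+\tfrac12(\Omega^i{}_{\mu\alpha})^2+\ldots. \tag{4.6}$$

The remaining kinetic terms, the Chern-Simons term and (4.3) give

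$$\begin{aligned}{\cal Q}_G={}&-\tfrac12(f_i+f'_i)^2+f_i(\kappa_i+n_i-\rho_i)-f'_i(\sigma_i+\kappa_i+\ell_i)\\&-\tfrac12f_{ij\mu}^2+f_{ij\mu}\big(s_{\mu ij}+\Omega^j{}_{\mu i}-\delta_{ij}(\kappa_\mu+n_\mu)\big)\\&-\tfrac12f'^{\,2}_{ij\alpha}+f'_{ij\alpha}\big(\delta_{ij}(\sigma_\alpha+\kappa_\alpha+\ell_\alpha)-\Omega^j{}_{\alpha i}\big)\\&-\tfrac12(f_{i\alpha\mu}-f'_{i\mu\alpha})^2+f_{i\alpha\mu}\Omega^\alpha{}_{\mu i}-f'_{i\mu\alpha}\Omega^\mu{}_{\alpha i}+\ldots.\end{aligned}\tag{4.7}$$

The omitted terms are products of two components that both vanish on the solution.

### 4.3 The cancellation

We write $\approx$ for equality up to products of two linear expressions that both vanish on the solution. Up to such products, the terms of ${\cal Q}$ fall into four groups.

**Terms with one index $\mu$.** We suppress this index. On the solution $\Omega^i{}_{\mu j}$, $\kappa$, $n$, $\ell$ and $f_{ij}-s_{ij}$ vanish. Hence

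$$\begin{aligned}{\cal Q}_0&\approx-\tfrac12s_{ij}s_{ij}-\Omega^i{}_{\mu j}s_{ij}-\tfrac12\xi^2-n\xi-\ell\eta+\eta(\kappa+n+\ell),\\{\cal Q}_F&\approx\tfrac12\xi^2-\kappa\xi,\\{\cal Q}_G&\approx\tfrac12s_{ij}s_{ij}+\Omega^j{}_{\mu i}s_{ij}-\sigma(\kappa+n).\end{aligned}$$

The sum is $(\eta-\xi-\sigma)(\kappa+n)=0$.

**Terms with one index $\alpha$.** We put $\Omega^i{}_{\alpha j}=-s_{ij}+\zeta_{ij}$ and $\zeta=\zeta_{ii}$, so that $\kappa=\zeta-\sigma$. On the solution $\zeta_{ij}$, $n$, $\ell$ and $f'_{ij}-s_{ij}$ vanish. The first two terms of (4.5) contribute $-s_{ij}s_{ij}+2s_{ij}\zeta_{ij}$, and we find

$$\begin{aligned}{\cal Q}_0&\approx-\tfrac12s_{ij}s_{ij}+s_{ij}\zeta_{ij}-\tfrac12\eta^2-n\xi-\ell\eta+\xi(\zeta+n+\ell),\\{\cal Q}_F&\approx\tfrac12\eta^2-\zeta\eta,\\{\cal Q}_G&\approx\tfrac12s_{ij}s_{ij}-s_{ij}\zeta_{ij}+\sigma(\zeta+\ell).\end{aligned}$$

The sum is $(\xi-\eta+\sigma)(\zeta+\ell)=0$.

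**Terms with only $u$ indices.** The terms quadratic in $s_{ijk}$ combine into $-\frac14(s_{ijk}-s_{jik})^2\approx0$. Also $\Omega^j{}_{ik}s_{ijk}\approx0$, as only an antisymmetric part of $s$ enters. On the solution $\kappa$, $n$, $\ell$, $\rho-\sigma$, $f+\eta$ and $f'-\xi$ vanish. Hence

$$\begin{aligned}{\cal Q}_0&\approx\tfrac12(\eta^2-\xi^2)-\eta\rho+\kappa(\eta+\xi)+n\eta+\ell\xi,\\{\cal Q}_G&\approx-\tfrac12(\eta^2-\xi^2)+\eta\rho-\eta(\kappa+n)-\xi(\kappa+\ell).\end{aligned}$$

These cancel.

**Terms with indices $i,\alpha,\mu$.** We put $T=\Omega^i{}_{\mu\alpha}$, $U=\Omega^\alpha{}_{\mu i}$ and $V=\Omega^\mu{}_{\alpha i}$. Then ${\cal Q}_0=-\frac12(T^2+U^2+V^2)+TV-TU-UV$, and the total is

$$-\tfrac12(U+V)^2-\tfrac12(f-f')^2+(f-T)U-(f'-T)V\approx0.$$

Hence ${\cal Q}\approx0$, and the action is stationary under all variations of $\theta,h,X,C$ and $C'$. Moreover, the vanishing of $\partial{\cal Q}/\partial G_i$ is the duality relation (2.3) with $\tilde G^i=d\omega^i-{\cal A}\wedge G'^i$. This confirms (3.5).

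### 4.4 The equation of $A$

Equations (3.2), (3.4) and (4.1) give

$$F=X^{-1}\big[-(\eta_\alpha\theta^\alpha+\xi_\mu\theta^\mu)\wedge{\rm vol}_u+h^{ij}T_{j\alpha\mu}\,\theta^\mu\wedge\theta^\alpha\wedge\iota_i{\rm vol}_u\big]. \tag{4.8}$$

Let $\Psi={\rm vol}_x\wedge{\rm vol}_y$. For any $(r+1)$-form $\phi$ we then have $e^{-2\Phi}XY(\phi\cdot F){\rm vol}=(-1)^{r+1}\phi\wedge\Theta$, where

$$\Theta=D_\alpha Y\,\iota_\alpha\Psi+\partial_\mu X\,\iota_\mu\Psi+T_{i\alpha\mu}\,\theta^i\wedge\iota_\alpha\iota_\mu\Psi .$$

The equation of $A$ is $d\Theta=G'^i\wedge G_i$. To verify it we compute, in the coordinate basis,

$$\begin{aligned}d(W_{\alpha\mu}\iota_\alpha\iota_\mu\Psi)&=W_{i\alpha\mu}du^i\wedge\iota_\alpha\iota_\mu\Psi+W_{\alpha\alpha\mu}\iota_\mu\Psi-W_{\alpha\mu\mu}\iota_\alpha\Psi,\\ C'^i\wedge dC_i&=B^i_\alpha\big(-W_{ij\mu}du^j\wedge\iota_\alpha\iota_\mu\Psi-W_{i\alpha\mu}\iota_\mu\Psi+W_{i\mu\mu}\iota_\alpha\Psi\big).\end{aligned}$$

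We add these and use $T_{i\alpha\mu}=W_{i\alpha\mu}-B^j_\alpha W_{ij\mu}$ and $\partial_\mu X=W_{\alpha\alpha\mu}-B^i_\alpha(W_{i\alpha\mu}+T_{i\alpha\mu})$. The result, valid for any $W$, is

$$\Theta=d(W_{\alpha\mu}\iota_\alpha\iota_\mu\Psi)+C'^i\wedge dC_i+D_\alpha{\cal E}\,\iota_\alpha\Psi,\qquad{\cal E}\equiv\Delta_yW+Y. \tag{4.9}$$

When ${\cal E}=0$, its exterior derivative is the required equation. Hence (1.4) implies all the equations of motion.

### 4.5 The converse

Now let $W$ be any smooth function for which (1.3) is a solution. The field strength $G_i$ is defined by (2.3), that is, by $\partial{\cal Q}/\partial G_i=0$. Equation (4.7) shows that its components are still given by (4.2). Comparing with (3.5) we find

$$G_i=dC_i-\partial_i{\cal E}\,{\rm vol}_y .$$

The equation $dG_i=0$ says that $\partial_i{\cal E}$ depends only on $y$. Subtracting a function $u^ik_i(y)$ from $W$ does not alter (1.2), and we use this freedom to make ${\cal E}$ independent of $u$.

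By (4.9), the equation of $A$ then reduces to $\Delta_x{\cal E}=0$. Cutting ${\cal E}$ off in $y$ and convolving with the Green's function of $\Delta_y$ gives, locally, a function $k(x,y)$ with $\Delta_xk=0$ and $\Delta_yk={\cal E}$. Subtracting it from $W$ again leaves (1.2) unchanged and sets ${\cal E}=0$. This completes the proof.

## 5. The eleven dimensional theory

For $r=1$ and $a+b=8$, equation (1.4) is Lunin's equation for strings ending on D$a$-branes [11]. For $a=b=4$ it is equation (2.9) of [12], with $G_0=-W$. We now take $r=2$ and $a=b=3$.

### 5.1 The solution

We add coordinates $t,z^1,z^2$ and put $Z=(XY)^{1/2}$, $\hat h=h/\sqrt{\det h}$ and $\epsilon_{12}=1$. We will show that for every solution of (1.4) the fields

$$ds^2=Z^{-\frac23}\big(-dt^2+X\,dx^\alpha dx^\alpha+h_{ij}\theta^i\theta^j+Y\,dy^\mu dy^\mu\big)+Z^{\frac13}\hat h_{ij}dz^idz^j, \tag{5.1}$$

$$A_{(3)}=-X^{-1}dt\wedge\theta^1\wedge\theta^2+\big(W_{i\mu}\iota_\mu{\rm vol}_y+\epsilon_{ij}B^j_\alpha\iota_\alpha{\rm vol}_x\big)\wedge dz^i \tag{5.2}$$

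solve the equations of eleven dimensional supergravity. The field strength is $dt\wedge F+{\cal H}_i\wedge dz^i$, with ${\cal H}_i=G_i+\epsilon_{ij}G'^j$.

We reduce on $(t,z^1,z^2)$ and keep the fields that are invariant under the symmetry which reverses these three coordinates and the sign of $A_{(3)}$. They are the eight dimensional metric, the internal metric $M$, three two forms and the scalar $A_{tz^1z^2}$.

In the Einstein frame this scalar and $\det M$ have no sources, so we may set them to $0$ and $-1$. The components $M_{tz^i}$ are sourced by $F\cdot{\cal H}_i$. In the frame $\theta$, each term of $G$ has at least two $y$ legs and each term of $G'$ has at least two $x$ legs, while $F$ has at most one of each. Therefore

$$F\cdot G_i=F\cdot G'^i=G_i\cdot G'^j=0,\qquad G_1\wedge G_2=G'^1\wedge G'^2=0. \tag{5.3}$$

Thus we may take $M={\rm diag}(-Z^{-2/3},Z^{1/3}\hat h)$. For a suitable orientation the reduced Lagrangian is

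$$\Big[R-\tfrac14{\rm tr}(M^{-1}\partial M)^2+\tfrac12Z^{\frac23}F\cdot F-\tfrac12Z^{-\frac13}\hat h^{ij}{\cal H}_i\cdot{\cal H}_j\Big]{\rm vol}_8-A\wedge{\cal H}_1\wedge{\cal H}_2, \tag{5.4}$$

with metric $Z^{-2/3}\hat g$. On substituting for ${\cal H}_i$ this becomes (2.1), written in the Einstein frame, plus the terms

$$-Z^{-\frac13}\hat h^{ij}\epsilon_{jk}\,G_i\cdot G'^k\,{\rm vol}_8-A\wedge(G_1\wedge G_2+G'^1\wedge G'^2). \tag{5.5}$$

By (5.3), these terms do not affect the equations of $A$ and the scalars. Their only possible contribution to the Einstein equations is in the $\alpha\mu$ component, and is proportional to

$$\epsilon^{ij}\epsilon_{\alpha\alpha'\alpha''}\epsilon_{\mu\mu'\mu''}T_{i\alpha'\mu''}T_{j\alpha''\mu'} .$$

This vanishes, since exchanging the two factors of $T$ reverses the sign of all three $\epsilon$ symbols.

Finally, the variation of (5.4) under $\delta{\cal H}_i$ equals that of (2.1) under $\delta G_i=\epsilon_{ij}\delta G'^j=\delta{\cal H}_i$, and so it also vanishes. Hence (5.1) and (5.2) solve the eleven dimensional equations.

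Equation (1.4) can be solved for $\partial^2W/(\partial y^1)^2$. By the Cauchy-Kovalevskaya theorem it has a local solution for any analytic values of $W$ and $\partial W/\partial y^1$ at $y^1=0$ with $h$ and $X$ positive. The family therefore depends on two arbitrary functions of seven variables.

In particular, $s_{kij}$, $s_{\alpha ij}$, $s_{\mu ij}$, $\xi_A$ and $T_{i\alpha\mu}$ can be prescribed freely at a point. The fields then depend on all eight coordinates. The modulus $\hat h$ covers an open set of the hyperbolic plane, whereas in the $r=1$ solutions contained in this family it stays on one geodesic.

### 5.2 The $E_{11}$ group element

Let $R^{(3)}(\cdot)$ denote the level one generators of $E_{11}$, contracted with a three form. We identify

$$R(\phi)=-R^{(3)}(dt\wedge\phi),\qquad R'_i(\psi)=R^{(3)}(\psi\wedge\epsilon_{ji}dz^j), \tag{5.6}$$

and define $\tilde R_i$ by (2.4), which makes it a level two generator. The vielbein of (5.1) reproduces the action (2.6).

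Up to normalisation, $E_0$, $E_1$ and $E_2$ are then the generators of

- an M2-brane along $(t,u^1,u^2)$;
- an M5-brane along $(t,x,u^2,z^2)$;
- an M5-brane along $(t,x,u^1,z^1)$.

The generators $H_0$, $H^{11}$ and $H^{22}$ are the corresponding elements $\beta\cdot H$ of [3].

We must check that the Cartan form acquires no further terms in $E_{11}$. The roots of form generators with $p$ and $q$ indices, $n$ of them in common, have scalar product $n-pq/9$. If this is not negative, the sum of the roots has length squared at least four and the generators commute.

All our forms $\phi$ and $\chi$ lie in the five directions $(u,x)$, and $\psi$ lies along $x$. Counting common indices shows that the $R$ and $\tilde R$ commute among themselves, and that the $R'$ commute with each other and with $\tilde R_i(\omega^i)$. Together with (2.4), these are the only commutators of form generators that occur in $g^{-1}dg$.

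Hence (1.3) is the $E_{11}$ group element of the solution. As in [3], the level two field stands in for the part of the three form that is dual to it, here $C_i\wedge dz^i$.

### 5.3 Supersymmetry

The Killing spinor equation is

$$\nabla_M\varepsilon+\tfrac1{288}\big(\Gamma_M{}^{NPQR}-8\delta^N_M\Gamma^{PQR}\big)F_{NPQR}\,\varepsilon=0. \tag{5.7}$$

We use the frame of (5.1) built from the square root of $h$, and label the $z$ directions by $\bar1,\bar2$. Let $\Gamma^x$ and $\Gamma^y$ be the products of the three gamma matrices along $x$ and along $y$. We claim that $\varepsilon=Z^{-1/6}\varepsilon_0$ solves (5.7) for any constant $\varepsilon_0$ with

$$-\Gamma^{012}\varepsilon_0=\Gamma^{1\bar1}\Gamma^y\varepsilon_0=\Gamma^{1\bar2}\Gamma^x\varepsilon_0=\Gamma^{12\bar1\bar2}\varepsilon_0=\varepsilon_0. \tag{5.8}$$

The four matrices commute, and the product of the first three is proportional to the product of all eleven gamma matrices. Thus (5.8) has four solutions in one of the two representations of the Clifford algebra. The last condition says that $\varepsilon_0$ is invariant under simultaneous rotations of the $u$ and $z$ planes. We may therefore again work at a point where $h=1$ and $X=Y=1$.

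At this point (5.7) is linear in $s$, $\xi$ and $T$. If $T=0$, these data are a linear combination of those of three standard half BPS solutions. For a unit vector $v$ in the $u$ plane, they are

- the M2-brane, with $s=0$ and any $\xi_\alpha,\xi_\mu$;
- the M5-brane along $x$, with $\xi=0$ and $s_{\mu ij}\propto v_iv_j$ or $s_{kij}\propto v_kv_iv_j$;
- the M5-brane along $y$, with $\eta=0$ and $s_{\alpha ij}\propto v_iv_j$ or $s_{kij}\propto v_kv_iv_j$.

The last of these takes its usual form in the coordinates $(p,x,y)$. The Killing spinors of all three are $(-g_{tt})^{1/4}$ times constant spinors. Their projectors are the first three of (5.8), or rotations of these. Hence the terms without $T$ cancel.

It remains to consider a single component $T=T_{1\alpha\mu}$. It contributes three monomials to the four form, whose Clifford images are

$$T\,\Gamma^0\Gamma^{\mu\alpha}\Gamma^2,\qquad T\,\Gamma^{\alpha\mu}\Gamma^y\Gamma^{\bar1},\qquad-T\,\Gamma^{\mu\alpha}\Gamma^x\Gamma^{\bar2}.$$

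By (5.8), each acts on $\varepsilon_0$ as $T\Gamma^{1\mu\alpha}$. We multiply the $M$th equation of (5.7) by $\Gamma^M$, with no sum. A monomial then enters with coefficient $-\frac16$ if it contains the direction $M$, and $\frac1{12}$ otherwise.

The direction $1$ lies in none of the monomials, $\alpha$ and $\mu$ lie in two, and every other direction lies in one. The totals are $\frac14$, $-\frac14$ and $0$ respectively. The spin connection of $d\theta^1=T\theta^\mu\theta^\alpha$ contributes $-\frac14$, $\frac14$ and $0$ times the same matrix. This proves the claim.

We must also check that we have used the representation that matches the orientation of (5.4). The bilinears of a Killing spinor obey $d\Omega_{(2)}=\iota_kF_{(4)}$ and $d\Sigma_{(5)}=\iota_k{*F_{(4)}}-\Omega_{(2)}\wedge F_{(4)}$, with $k$ a Killing vector [18]. For closed $F_{(4)}$ these imply $\iota_k(d{*F_{(4)}}+\frac12F_{(4)}\wedge F_{(4)})=0$, in the orientation fixed by the representation. Here $k\propto\partial_t$, and $\iota_k(F_{(4)}\wedge F_{(4)})\ne0$ for generic $W$. The two orientations therefore agree, and the solutions preserve at least four of the thirty two supersymmetries.

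## 6. The IIB theory

The fields and Killing spinors are independent of $z^1$ and $z^2$. The standard duality [19] therefore gives a IIB solution with the same supersymmetry. Calling the dual coordinate $w$, the Einstein frame metric and five form are

$$ds^2=(XY)^{-\frac14}\big(-dt^2+dw^2+X\,dx^\alpha dx^\alpha+h_{ij}\theta^i\theta^j+Y\,dy^\mu dy^\mu\big), \tag{6.1}$$

$$F_{(5)}=(1+*)\,dt\wedge dw\wedge d(X^{-1}\theta^1\wedge\theta^2), \tag{6.2}$$

for a suitable orientation. The $SL(2)$ matrix of the dilaton and axion is $\hat h$, and the doublet of three forms is ${\cal H}_i$.

The M2-brane becomes a D3-brane along $(t,w,u^1,u^2)$. The M5-branes become two families of $(p,q)$ five-branes. One family lies along $(t,w,x)$ and a line in the $u$ plane, and the other along $(t,w,y)$ and such a line. A line with normal $v$ carries charge proportional to $v_i$ in the first family and to $\epsilon_{ij}v^j$ in the second.

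Taking the lines parallel to the axes gives the D3, NS5, D5, NS5′ and D5′ branes of [14], with $u=(x^2,x^6)$, $x=(x^3,x^4,x^5)$ and $y=(x^7,x^8,x^9)$. Hence the fields of all five types of brane, with no smearing imposed, are governed by the single equation

$$\Delta_yW+\det\begin{pmatrix}W_{11}&W_{12}\\W_{12}&W_{22}\end{pmatrix}\big(\Delta_xW-h^{ij}\nabla_xW_i\cdot\nabla_xW_j\big)=0, \tag{6.3}$$

which is a cubic polynomial in the second derivatives of $W$. In terms of the Legendre transform it reads $\Delta_x\tilde W/(-\Delta_yW)=1/\det h$, and passing from $W$ to $-\tilde W$ exchanges the two families.

## 7. Discussion

The proof in section four holds for all $r,a,b$, but only some values can arise from a higher dimensional theory with ordinary kinetic terms. In the Einstein frame of (2.1), the kinetic term of $\ln X$ and $\ln Y$ is $-\frac14$ times

$$\frac{((a-1)\xi+(b-1)\eta)^2}{m-2}-(a-2)\xi^2-(b-2)\eta^2+\frac{(\eta-\xi)^2}r .$$

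For a torus reduction this cannot be negative. Taking $\xi=b-1$ and $\eta=1-a$ gives

$$(a+b-2)^2\ge r\big[(a-2)(b-1)^2+(b-2)(a-1)^2\big].$$

If $r\ge2$ and $a,b\ge3$, the right-hand side is at least $2[(a-1)^2+(b-1)^2]$, which is at least the left-hand side. Equality forces $r=2$ and $a=b=3$. The brane box is thus the only possible case of (2.1) with three or more types of brane in which both blocks have dimension above two. For $a=b=2$, equation (1.4) is a torus reduction of the generalised Monge-Ampère equation of [20].

Our results are local and hold away from the sources. We have not proved that (6.3) has a global solution for a prescribed arrangement of branes, and this seems the most important open question. It would also be interesting to look for scaling solutions of (6.3). In the two brane case these give anti de Sitter regions [12,13], and here they would be candidates for the duals of the $(0,4)$ theories of [14].

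Like [3], we have used the $E_{11}$ group element at the levels where its fields are those of supergravity, and we have not tested it against equations for the higher level fields. Equation (1.3) is written in terms of roots and their generators, so its Weyl transforms are natural candidates for localised intersections of the exotic branes.

## References

[1] P. West, *$E_{11}$ and M theory*, Class. Quant. Grav. **18** (2001) 4443, hep-th/0104081.

[2] I. Schnakenburg and P. West, *Kac-Moody symmetries of IIB supergravity*, hep-th/0107181.

[3] P. West, *The IIA, IIB and eleven dimensional theories and their common $E_{11}$ origin*, Nucl. Phys. **B693** (2004) 76, hep-th/0402140.

[4] P. Cook and P. West, *${\cal G}^{+++}$ and brane solutions*, hep-th/0405149.

[5] F. Englert and L. Houart, *${\cal G}^{+++}$ invariant formulation of gravity and M-theories: exact BPS solutions*, hep-th/0311255; *Exact intersecting brane solutions*, hep-th/0405082.

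[6] P. Cook, *Exotic $E_{11}$ branes as composite gravitational solutions*, arXiv:0908.0485; *Bound states of string theory and beyond*, arXiv:1109.6595.

[7] L. Houart, A. Kleinschmidt and J. Lindman Hörnlund, *Some algebraic aspects of half-BPS bound states in M-theory*, arXiv:0911.5141.

[8] F. Englert, L. Houart, A. Kleinschmidt, H. Nicolai and N. Tabti, *An $E_9$ multiplet of BPS states*, hep-th/0703285.

[9] A. Fayyazuddin and D. Smith, *Localized intersections of M5-branes and four-dimensional superconformal field theories*, hep-th/9902210.

[10] A. Gomberoff, D. Kastor, D. Marolf and J. Traschen, *Fully localized brane intersections: the plot thickens*, hep-th/9905094.

[11] O. Lunin, *Strings ending on branes from supergravity*, arXiv:0706.3396; *Brane webs and 1/4-BPS geometries*, arXiv:0802.0735.

[12] I. Bena, A. Houppe, D. Toulikas and N. Warner, *Maze topiary in supergravity*, arXiv:2312.02286.

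[13] T. Ramella and N. Warner, *Localizing momentum waves on mazes*, arXiv:2608.13647; I. Bena, A. Bourget, R. Dulac, D. Toulikas and N. Warner, *Zooming out of AdS$_4\times$S$^2\times$S$^2$: the branes behind the CFT's*, arXiv:2603.15731.

[14] A. Hanany and T. Okazaki, *(0,4) brane box models*, arXiv:1811.09117.

[15] F. Faedo, Y. Lozano and N. Petri, *New ${\cal N}=(0,4)$ AdS$_3$ near-horizons in type IIB*, arXiv:2012.07148; J. Balaguer, G. Dibitetto and J. Fernández-Melgarejo, *New IIB intersecting brane solutions yielding supersymmetric AdS$_3$ vacua*, arXiv:2104.03970.

[16] E. Cremmer, B. Julia, H. Lü and C. Pope, *Dualisation of dualities II*, hep-th/9806106.

[17] J. Gutowski, G. Papadopoulos and P. Townsend, *Supersymmetry and generalized calibrations*, hep-th/9905156.

[18] J. Gauntlett and S. Pakis, *The geometry of $D=11$ Killing spinors*, hep-th/0212008.

[19] E. Bergshoeff, C. Hull and T. Ortín, *Duality in the type II superstring effective action*, hep-th/9504081.

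[20] C. Hull, U. Lindström, M. Roček, R. von Unge and M. Zabzine, *Generalized Calabi-Yau metric and generalized Monge-Ampère equation*, arXiv:1005.5658.
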